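\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\setenumerate[1]{label=(\alph{*}), ref=(\alph{*})}

\newcommand\enn{\mathbb N}
\newcommand\err{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert#1\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[An almost square bidual norm on $\ell_\infty$]{A short construction
of an almost square bidual norm on $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Abrahamsen, H\'ajek and
  Troyanski that $\ell_\infty$ has an equivalent bidual norm which is
  almost square. Our norm lies between the usual norm and twice the
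  usual norm, and we show that the factor $2$ cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of a
real Banach space $X$. Following \cite{ALL}, we call $X$
\begin{enumerate}
  \item \emph{almost square (ASQ)} if, whenever $x^1,\ldots,x^K\in S_X$
    and $\eps>0$, some $h\in S_X$ satisfies
    \[
      \|x^i\pm h\|\le 1+\eps \qquad (1\le i\le K);
    \]
  \item \emph{locally almost square (LASQ)} if this holds for $K=1$.
\end{enumerate}
It was asked in \cite[Question~6.6]{ALL} whether a dual space can be ASQ.
Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca \cite{BLR} found an
equivalent ASQ norm on $\ell_\infty$, but showed that it is not a dual
norm. The question was settled by Abrahamsen, H\'ajek and Troyanski, who
proved that $\ell_\infty$ has a bidual ASQ renorming
\cite[Theorem~3.4]{AHT}. The purpose of this note is to give a simpler
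proof of their theorem, which also yields the best isomorphism constant.

We build on two earlier constructions. From \cite{AHT} we keep the general
plan: take an $\ell_\infty$-sum of spaces which are uniformly isomorphic
to sup-normed spaces and come ever closer to being ASQ. The idea of letting
one part of the norm force a block of small coordinates, while another
part norms $h$, is also theirs. In \cite{AHT} each summand is normed by
three families of functionals, and $h$ is found by a pigeonhole lemma and
then tested against each family case by case. The summands are infinite
dimensional, so their biduals have to be identified as well; a finite
dimensional variant is indicated before \cite[Theorem~3.7]{AHT}.

The second construction is due to Avil\'es, Ciaci, Langemets, Lissitsin
and Rueda Zoca \cite[Example~3.1 and Remark~3.2]{ACLLR}. They observed that
the $\ell_\infty$-sum of the spaces $\ell_n$, $n\ge2$, is a bidual ASQ
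space, essentially because $2^{1/n}\to1$. That space has a complemented
copy of $\ell_2$, so it is not a renorming of $\ell_\infty$. We borrow its
growing exponents and combine them with the standard fact that the
$\ell_n$-norm on $2^n$ coordinates is within a factor $2$ of the
sup-norm. On so few coordinates the argument of \cite{ACLLR} only
produces an $h$ of norm $1/2$. Our new step is to replace each coordinate
by a row and to add a seminorm made of Walsh coefficients. This doubles
the norm of $h$ without changing the isomorphism constant. Since $h$ has
just one non-zero Walsh coefficient, no case analysis is needed.

In Section~\ref{sec:finite} we define the summands and prove the only
lemma that we need. In Section~\ref{sec:renorming} we deduce the theorem.
We then show that our constant is optimal, which answers the question in
\cite[Remark~3.5]{AHT}, and recover the other renorming theorems of
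\cite{AHT}.

\section{Finite dimensional building blocks}
\label{sec:finite}

Fix $n\in\enn$ and give $\err^{2^n}$ the inner product
$\langle u,v\rangle=2^{-n}\sum_j u(j)v(j)$. Let $w_1,\ldots,w_{2^n}$ be an
orthonormal basis of vectors with entries $\pm1$. For instance, take the
Walsh basis, which consists of the rows of the $n$th Kronecker power of
$\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. By
Parseval's identity,
\begin{equation}
  \label{eq:parseval}
  \sum_{s}|\langle u,w_s\rangle|^2=\langle u,u\rangle\le\|u\|_\infty^2
  \qquad (u\in\err^{2^n}).
\end{equation}
For a $2^n\times2^n$ matrix $x$ with rows $x_1,\ldots,x_{2^n}$, put
\[
  p(x)=\Big(\sum_{r}\|x_r\|_\infty^n\Big)^{1/n},
  \qquad
  q(x)=2\max_{r,s}|\langle x_r,w_s\rangle|.
\]
Let $F_n$ be the space of these matrices with the norm
\[
  \|x\|_{F_n}=\max\{p(x),q(x)\}.
\]
Write $\|x\|_\infty$ for the largest modulus of an entry of $x$. There are
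$2^n$ rows, so $\|x\|_\infty\le p(x)\le2\|x\|_\infty$, and
$q(x)\le2\|x\|_\infty$ by \eqref{eq:parseval}. Hence
\begin{equation}
  \label{eq:equiv}
  \|x\|_\infty\le\|x\|_{F_n}\le2\|x\|_\infty.
\end{equation}

\begin{lem}
  \label{lem:main}
  For any $x^1,\ldots,x^K\in B_{F_n}$ there is $h\in S_{F_n}$ with
  \[
    \|x^i\pm h\|_{F_n}\le
    \max\big\{(1+K)^{1/n},\,1+2\sqrt{K2^{-n}}\big\}
    \qquad(1\le i\le K).
  \]
\end{lem}

\begin{proof}
  Since $\sum_r\sum_i\|x^i_r\|_\infty^n=\sum_i p(x^i)^n\le K$, one of the
  $2^n$ indices $r$ satisfies
  \[
    \|x^i_r\|_\infty^n\le K2^{-n}\qquad(1\le i\le K).
  \]
  Fix this $r$. By \eqref{eq:parseval} and \eqref{eq:equiv} we have
  $\sum_s\sum_i|\langle x^i_r,w_s\rangle|^2\le K$, so one of the $2^n$
  indices $s$ satisfies
  \[
    |\langle x^i_r,w_s\rangle|^2\le K2^{-n}\qquad(1\le i\le K).
  \]
  Let $h$ be the matrix with $w_s/2$ in row $r$ and zeros elsewhere. Then
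  $p(h)=1/2$ and $q(h)=1$, so $h\in S_{F_n}$.

  Adding $\pm h$ to $x^i$ changes only row $r$, and the new row has
  sup-norm at most $K^{1/n}/2+1/2\le K^{1/n}$. Thus
  \[
    p(x^i\pm h)^n\le 1+K.
  \]
  By orthonormality it also changes only one of the coefficients in the
  definition of $q$, namely $\langle x^i_r,w_s\rangle$, and that by
  $\pm1/2$. Thus
  \[
    q(x^i\pm h)\le 1+2\sqrt{K2^{-n}}. \qedhere
  \]
\end{proof}

\section{The bidual ASQ renorming of $\ell_\infty$}
\label{sec:renorming}

Cut $\enn$ into consecutive blocks of lengths $4,4^2,4^3,\ldots$, and
arrange the $n$th block as a $2^n\times2^n$ array. A sequence
$f\in\ell_\infty$ then becomes a sequence of matrices $f(n)\in F_n$, and
we define
\[
  \tn{f}=\sup_n\|f(n)\|_{F_n},\qquad X=(c_0,\tn{\cdot}).
\]

\begin{thm}
  \label{thm:main}
  The space $(\ell_\infty,\tn{\cdot})$ is the bidual of $X$, it is ASQ,
  and
  \[
    \|f\|_\infty\le\tn{f}\le2\|f\|_\infty\qquad(f\in\ell_\infty).
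  \]
\end{thm}

\begin{proof}
  The inequalities follow from \eqref{eq:equiv}, which also shows that $X$
  is the $c_0$-sum and $(\ell_\infty,\tn{\cdot})$ the $\ell_\infty$-sum of
  the spaces $F_n$. The bidual of a $c_0$-sum is the $\ell_\infty$-sum of
  the biduals, and each $F_n$ is finite dimensional. So
  $X^{**}=(\ell_\infty,\tn{\cdot})$.

  Let $f^1,\ldots,f^K\in B_{X^{**}}$ and $\eps>0$. Take $n$ so large that
  the bound in Lemma~\ref{lem:main} is at most $1+\eps$, and apply the
  lemma to $f^1(n),\ldots,f^K(n)$. Place the resulting matrix $h$ in the
  $n$th block, with zeros in all other blocks. Then $\tn{h}=1$ and
  $\tn{f^i\pm h}\le1+\eps$ for all $i$.
\end{proof}

The proof is now complete, and it works equally well for complex scalars
if the inner product is taken to be Hermitian. For real scalars the factor
$2$ cannot be improved, even if we give up duality and ask only for LASQ.

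\begin{prop}
  \label{prop:sharp}
  Let $\|\cdot\|$ be an LASQ norm on real $\ell_\infty$, and let $a,b>0$
  satisfy $a\|f\|_\infty\le\|f\|\le b\|f\|_\infty$ for all $f$. Then
  $b\ge2a$.
\end{prop}

\begin{proof}
  Let $u$ be a constant sequence with $\|u\|=1$. Given $\eps>0$, choose
  $h$ with $\|h\|=1$ and $\|u\pm h\|\le1+\eps$. As $u$ is constant,
  \[
    1+\eps\ge a\max_\pm\|u\pm h\|_\infty
    =a(\|u\|_\infty+\|h\|_\infty)\ge 2a/b.
  \]
  Now let $\eps\to0$.
\end{proof}

\begin{rem}
  The bidual ASQ norm of \cite{AHT} satisfies
  $k^{-1}\|f\|_\infty\le\|f\|\le k\|f\|_\infty$ with $k=2$, and
  \cite[Remark~3.5]{AHT} leaves open whether this is optimal. The norm
  $\tn{\cdot}/\sqrt2$ gives $k=\sqrt2$, and by
  Proposition~\ref{prop:sharp} no smaller value is possible.
\end{rem}

For completeness we derive Theorems 3.7--3.9 of \cite{AHT} from
Theorem~\ref{thm:main}, using the arguments given there. Recall that a
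space is \emph{M-embedded} if it is an M-ideal in its bidual.

\begin{cor}
  \leavevmode
  \begin{enumerate}
    \item\label{cor:a} The renorming $X$ of $c_0$ is M-embedded and has an
      ASQ bidual.
    \item\label{cor:b} A dual space $Y^*$ has an equivalent dual ASQ norm
      exactly when $c_0$ embeds isomorphically in $Y^*$.
    \item\label{cor:c} If $Y$ is separable and $c_0$ embeds isomorphically
      in $Y$, then $Y$ can be renormed so that both $Y$ and $Y^{**}$ are
      ASQ.
  \end{enumerate}
\end{cor}

\begin{proof}
  \ref{cor:a} Finite dimensional spaces are M-embedded, and so is any
  $c_0$-sum of M-embedded spaces \cite[Theorem~III.1.6]{HWW}.

  For the other two parts, note that the proof of Theorem~\ref{thm:main}
  starts from vectors in $B_{X^{**}}$ and produces $h\in S_X$. Using
  $(0,h)$, we see that $Z\oplus_\infty X$ and $Z\oplus_\infty X^{**}$ are
  ASQ for every Banach space $Z$.

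  \ref{cor:b} If $c_0$ embeds in $Y^*$, then $Y$ has a complemented
  subspace isomorphic to $\ell_1$, by a theorem of Bessaga and
  Pe{\l}czy\'nski \cite[Proposition~2.e.8]{LT}. So $Y$ is isomorphic to a
  space $W\oplus_1X^*$, whose dual $W^*\oplus_\infty X^{**}$ is ASQ.
  Conversely, $c_0$ embeds in every ASQ space \cite[Lemma~2.6]{ALL}.

  \ref{cor:c} By Sobczyk's theorem \cite[Theorem~2.f.5]{LT}, a copy of
  $c_0$ in a separable space is complemented. So $Y$ is isomorphic to a
  space $W\oplus_\infty X$, whose bidual is $W^{**}\oplus_\infty X^{**}$.
  Both are ASQ.
\end{proof}

\end{document}
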